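\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newcommand\dmu{\,d\mu}
\newcommand\dnu{\,d\nu}
\newcommand\dt{\,dt}
\newcommand\R{\mathbb R}
\newcommand\cE{\mathcal E}
\newcommand\cD{\mathcal D}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title[Harnack inequalities down to linear growth]{Characterization of parabolic Harnack inequalities down to linear growth and the relative isoperimetric inequality}
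\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that volume doubling together with the relative isoperimetric inequality, that is, the $(1,1)$-Poincar\'e inequality, is equivalent to a parabolic Harnack inequality. The equation is $\partial_tw=\div(w^m\nabla w/|\nabla w|)$ with $m\ge1$, and its solutions are in general discontinuous. This is the endpoint case of a characterization that holds for every doubling convex Lagrangian. The characterization also covers the relativistic heat and porous medium equations, and doubly nonlinear equations of slow diffusion type with constants that are stable as $p\to1$. Doubling is derived from the Harnack inequality, even when the waiting time depends on the solution.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC} identifies the Riemannian manifolds on which the heat equation obeys a scale invariant Harnack inequality: they are those with doubling volume and a $(1,2)$-Poincar\'e inequality. Sturm \cite{St} carried this over to Dirichlet spaces. Nonlinear versions are recent. For the equation
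\begin{equation}\label{eq:dne}
\partial_tu^q-\div(|\nabla u|^{p-2}\nabla u)=0,\qquad 1<p<\infty,
\end{equation}
on a metric measure space, Elenius and Kinnunen \cite{EK} proved that the Harnack inequality with $q=p-1$ is equivalent to doubling and a $(1,p)$-Poincar\'e inequality. Elenius \cite{El} then treated the slow diffusion range $q<p-1$. That paper assumes doubling and asks whether it can be deduced.

These results leave out $p=1$. The $(1,1)$-Poincar\'e inequality is the strongest member of the scale and the one with the most direct geometric content. In a complete doubling space it is equivalent to the relative isoperimetric inequality \cite{KL} and to the existence of Semmes pencils of curves \cite{FO}. The obvious equation for this endpoint is of no use. The total variation flow has the indicator function of a half-space as a stationary solution, so it satisfies no Harnack inequality even in $\R^n$.

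We obtain a suitable equation by letting $q$ tend to zero together with $p-1$ and keeping the conserved density $w=u^q$ as the unknown. More generally, we study
\begin{equation}\label{eq:pde}
\partial_tw-\div\Bigl(w^m\,\Phi'(|\nabla\log w|)\frac{\nabla w}{|\nabla w|}\Bigr)=0,\qquad m\ge1.
\end{equation}
Here $\Phi:[0,\infty)\to[0,\infty)$ is any convex function that vanishes exactly at $0$ and satisfies, for some $\ell\ge2$,
\begin{equation}\label{eq:Phi}
\Phi(\lambda s)\le\lambda^\ell\Phi(s),\qquad\lambda\ge1,\ s\ge0.
\end{equation}
No superlinear growth is required. For $\Phi(s)=s^p$ and $m=(p-1)/q$ we recover \eqref{eq:dne} in the range $q\le p-1$, up to the factor $pq^{p-1}$ in the time variable. For $\Phi(s)=s$ we obtain the equation of diffusion in transparent media \cite{ACMM,GMP},
\begin{equation}\label{eq:tm}
\partial_tw=\div\Bigl(w^m\frac{\nabla w}{|\nabla w|}\Bigr).
\end{equation}
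For $\Phi(s)=\sqrt{1+s^2}-1$ we obtain
\begin{equation}\label{eq:rel}
\partial_tw=\div\Bigl(\frac{w^m\nabla w}{\sqrt{w^2+|\nabla w|^2}}\Bigr),
\end{equation}
which is the relativistic heat equation of Rosenau \cite{Ro} and Brenier \cite{Br} if $m=1$, and the relativistic porous medium equation if $m>1$. For the Euclidean theory of such equations see \cite{ACM,Ca}.

The time scale attached to the radius $r$ is
\[
\Psi(r)=\frac1{\Phi(1/r)}.
\]
The intrinsic parabolic Harnack inequality says that, after a waiting time comparable to $w(x_0,t_0)^{1-m}\Psi(r)$, the solution is at least a fixed fraction of $w(x_0,t_0)$ throughout $B(x_0,r)$. Our main result determines when it holds.

\begin{theorem}\label{thm:main}
Let $m\ge1$ and let $\Phi$ be as above. Let $X$ be a proper geodesic space of finite Hausdorff dimension, let $\mu$ be a Borel measure that is positive and finite on balls, and assume the Rellich--Kondrachov property of Definition~\ref{def:RK}. The following are equivalent.
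\begin{itemize}
\item[(1)] The measure $\mu$ is doubling and the $\Phi$-Poincar\'e inequality of Definition~\ref{def:PI} holds.
\item[(2)] Equation \eqref{eq:pde} satisfies the intrinsic parabolic Harnack inequality of Definition~\ref{def:PHI}.
\end{itemize}
The constants in each condition depend only on those in the other, on $m$ and on $\ell$.
\end{theorem}

The assumptions on dimension and compactness do not enter any constant. They hold on every complete connected Riemannian manifold, and they are consequences of (1). For $\Phi(s)=s^p$ the $\Phi$-Poincar\'e inequality is the usual $(1,p)$-Poincar\'e inequality. In the next two corollaries $X$ is as in Theorem~\ref{thm:main} with $\Phi(s)=s$, and $m\ge1$ is fixed. The first is the Grigor'yan--Saloff-Coste theorem at $p=1$.

\begin{corollary}\label{cor:one}
The following are equivalent.
\begin{itemize}
\item[(a)] The measure $\mu$ is doubling and a $(1,1)$-Poincar\'e inequality holds.
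\item[(b)] The Harnack inequality holds for \eqref{eq:tm}.
\item[(c)] The Harnack inequality holds for \eqref{eq:pde} with $\Phi(s)=s^p$, $1<p\le2$, with constants independent of $p$.
\item[(d)] The Harnack inequality holds for \eqref{eq:pde} with every $\Phi$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{cor:rel}
The Harnack inequality holds for \eqref{eq:rel} if and only if $\mu$ is doubling, a $(1,2)$-Poincar\'e inequality holds, and a $(1,1)$-Poincar\'e inequality holds on balls of radius at most $1$. On a complete connected Riemannian manifold with Ricci curvature bounded below, it is therefore equivalent to the parabolic Harnack inequality for the heat equation.
\end{corollary}

The closest earlier results near $p=1$ go from geometry to estimates on manifolds. Mari, Rigoli and Setti \cite{MRS} obtained the elliptic Harnack inequality for $p$-harmonic functions with the sharp dependence on $p$ as $p\to1$; see also \cite{BMRSX}. Kotschwar and Ni \cite{KN} proved Li--Yau estimates for parabolic $p$-Laplace equations under nonnegative Ricci curvature. As far as we know, neither implication of Theorem~\ref{thm:main} has appeared for a Lagrangian of linear growth.

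Solutions of \eqref{eq:tm} may jump, so we work with entropy solutions, which are introduced in Section~\ref{sec:eq}. For $p>1$ this definition is phrased differently from the variational one in \cite{El,EK}, and we do not compare the two in nonsmooth spaces. The proofs in those papers use the self-improvement of the Poincar\'e inequality, the reflexivity of the Sobolev space and the H\"older continuity of $p$-harmonic functions. None of these tools is available at linear growth.

The implication from (1) to (2) is proved in Section~\ref{sec:harnack}. We follow the scheme of expansion of positivity due to DiBenedetto, Gianazza and Vespri \cite{DGV}. The usual lemma for shrinking level sets needs superlinear growth. We replace it by a logarithmic estimate in the spirit of Moser \cite{Mo}, summed over dyadic time intervals; this summation is a discrete form of the exponential change of time in \cite{DGV}.

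In Section~\ref{sec:exist} we construct solutions without doubling or a Poincar\'e inequality, and in Section~\ref{sec:conv} we use them to prove the converse. The Poincar\'e inequality comes from a Neumann problem, as in the linear argument of Kusuoka and Stroock \cite{KS}. The main difficulty is doubling for $m>1$. As pointed out in \cite{El}, a chain of Harnack inequalities needs a longer and longer past as the solution decreases. Away from the support of its initial value a solution has an infinite past, but then the chain must avoid that support. We construct two solutions of small mass such that every distant point can be reached by a chain for at least one of them. This plays the part that the symmetry of the Green function plays in the linear theory; compare \cite{Ba}.

\section{Preliminaries}

\subsection{Geodesic spaces and doubling measures}
Throughout, $X$ is proper and geodesic, and $0<V(x,r)<\infty$, where $V(x,r)=\mu(B(x,r))$ and balls are open. We write $\lambda B(x,r)=B(x,\lambda r)$ and $f_B=\fint_Bf\dmu$, and $\nu$ is the product of $\mu$ and Lebesgue measure in time. The letter $c$ denotes constants that may change from line to line.

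The measure is doubling if $V(x,2r)\le c_\mu V(x,r)$ for all $x$ and $r$. In that case Lebesgue's differentiation theorem holds, and there are $Q\ge1$ and $c$, depending on $c_\mu$, such that
\begin{equation}\label{eq:Q}
V(x,2r)\le c(r/\rho)^QV(y,\rho),\qquad y\in B(x,2r),\ 0<\rho\le2r.
\end{equation}

\subsection{Lagrangians and relaxed energies}
Convexity and \eqref{eq:Phi} give
\[
\lambda\Psi(r)\le\Psi(\lambda r)\le\lambda^\ell\Psi(r),\qquad\lambda\ge1.
\]
Let $\Phi^*(z)=\sup_{s\ge0}(zs-\Phi(s))\in[0,\infty]$, so that Young's inequality $zs\le\Phi^*(z)+\Phi(s)$ holds. If $\Phi(s)=s$, then $\Phi^*$ is $0$ on $[0,1]$ and $\infty$ beyond. We use the convention $0\cdot\infty=0$.

For a Lipschitz function $f$ on $X$ let $\lip f(x)=\lim_{r\to0}\Lip(f;B(x,r))$. Let $\varphi\ge0$ be a bounded Borel function with bounded support, and let $f$ be bounded and measurable on $\{\varphi>0\}$. As in the definition of total variation in \cite{Mi}, we set
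\[
\cE(f;\varphi)=\inf\Bigl\{\liminf_{n\to\infty}\int\varphi\,\Phi(\lip f_n)\dmu:\ f_n\text{ Lipschitz},\ \int\varphi|f_n-f|\dmu\to0\Bigr\}
\]
and $\cE(f;B)=\cE(f;\chi_B)$. Directly from the definition, $\cE$ is lower semicontinuous in $f\in L^1(\varphi\mu)$, and it is nondecreasing and superadditive in $\varphi$. Also $\cE(\lambda f+a;\varphi)\le|\lambda|^\ell\cE(f;\varphi)$ for $|\lambda|\ge1$ and $a\in\R$.

\subsection{Poincar\'e inequalities}

\begin{definition}\label{def:PI}
The $\Phi$-Poincar\'e inequality holds on the ball $B=B(x_0,r)$ with constants $c_P,\tau\ge1$ if
\begin{equation}\label{eq:PI}
\fint_B|f-f_B|\dmu\le c_P\Bigl(1+\Psi(r)\fint_{\tau B}\Phi(\lip f)\dmu\Bigr)
\end{equation}
for every Lipschitz function $f$. It holds in $X$ if it holds on all balls with the same constants.
\end{definition}

By approximation, \eqref{eq:PI} extends to bounded measurable $f$, with $\cE(f;\tau B)/\mu(\tau B)$ in place of the last average.

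Let $\Phi(s)=s^p$ with $p\ge1$. Applying \eqref{eq:PI} to multiples of $f$, we see that it is equivalent, up to a factor $2$ in $c_P$, to
\[
\fint_B|f-f_B|\dmu\le c_Pr\Bigl(\fint_{\tau B}(\lip f)^p\dmu\Bigr)^{1/p}.
\]
For doubling $\mu$ this is the usual $(1,p)$-Poincar\'e inequality. Indeed, by \cite[Theorem 2]{Ke} it is enough to test that inequality with Lipschitz functions and Lipschitz upper gradients, and in a geodesic space $\lip f$ is an upper gradient that lies below every continuous upper gradient.

The next lemma replaces the Sobolev inequality. Its proof is the familiar telescoping argument; see \cite{HK}.

\begin{lemma}\label{lem:FK}
Assume that $\mu$ is doubling and that the $\Phi$-Poincar\'e inequality holds. Let $0<\rho\le r$, $0<s\le2r-\rho$, $V=V(x_0,2r)$ and $\vartheta=1/(2Q)$. For every measurable $f:B(x_0,s+\rho)\to[0,1]$,
\[
\Bigl(\frac{\mu(\{f=1\}\cap B(x_0,s))}V\Bigr)^{1-\vartheta}\le c\Bigl(\frac r\rho\Bigr)^Q\frac{\mu(\{f>0\})+\Psi(r)\cE(f;B(x_0,s+\rho))}V,
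\]
where $c$ depends on $\ell$, $c_\mu$, $c_P$ and $\tau$.
\end{lemma}

\begin{proof}
For a Lebesgue point $y\in\{f=1\}\cap B(x_0,s)$ let $B_j=B(y,2^{-j}\rho/\tau)$, $j\ge0$. If $f_{B_0}>1/2$ for some such $y$, then $\mu(\{f>0\})\ge\mu(B_0)/2$, and the claim follows from \eqref{eq:Q}.

Otherwise $1/2\le c_\mu\sum_j\fint_{B_j}|f-f_{B_j}|\dmu$ for each $y$, so there is $j=j(y)$ with $\fint_{B_j}|f-f_{B_j}|\dmu\ge c^{-1}2^{-j/(2\ell)}$. Apply \eqref{eq:PI} on $B_j$ to $2cc_P2^{j/(2\ell)}f$. Since $\Psi(2^{-j}\rho/\tau)\le2^{-j}\Psi(r)$, this gives
\[
\mu(\tau B_j)\le c2^{-j/2}\Psi(r)\cE(f;\tau B_j).
\]
By \eqref{eq:Q} we have $(\mu(\tau B_j)/V)^{-\vartheta}\le c(2^jr/\rho)^{1/2}$, and hence
\[
(\mu(\tau B_j)/V)^{1-\vartheta}\le c(r/\rho)^{1/2}\Psi(r)\cE(f;\tau B_j)/V.
\]
Among the balls $\tau B_{j(y)}$ choose a disjoint family whose fivefold dilates cover all the points $y$. Summing over this family, and using doubling and the subadditivity of $t\mapsto t^{1-\vartheta}$, we obtain the claim.
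\end{proof}

\section{Entropy solutions}\label{sec:eq}

An \emph{entropy} is a convex function $S\in C^1([0,\infty))\cap C^2((0,\infty))$ such that $sS''(s)$ is bounded near $0$. We put $A_S(s)=s^{m+1}S''(s)$ and $A_S(0)=0$. For $0<a<b$ let
\[
[w]_a^b=\log\min\{\max\{w,a\},b\}.
\]
The integral $\int\varphi A_S(w)\Phi(|\nabla\log w|)\dmu$ is given a meaning for discontinuous $w$ by lower Riemann sums:
\[
\cD_S(w;\varphi)=\sup_{0<k_0<\dots<k_n}\ \sum_{l=1}^n\Bigl(\min_{[k_{l-1},k_l]}A_S\Bigr)\,\cE\bigl([w]_{k_{l-1}}^{k_l};\varphi\bigr).
\]
This functional is lower semicontinuous in $w\in L^1(\varphi\mu)$, so the integrand in the next definition is measurable in time.

\begin{definition}\label{def:sol}
Let $\Omega\subset X$ be open and let $I\subset\R$ be an open interval. A bounded measurable function $w\ge0$ is a \emph{solution} of \eqref{eq:pde} in $\Omega\times I$ if there are a measurable function $z\ge0$ with $w^mz\in L^1_{\rm loc}(\Omega\times I)$ and a linear map $F$ from Lipschitz functions on $X$ to $L^1_{\rm loc}(\Omega\times I)$ with the following properties. First,
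\begin{equation}\label{eq:flux}
|F(\varphi)|\le w^mz\lip\varphi\quad\text{almost everywhere}
\end{equation}
for each $\varphi$. Second,
\begin{multline}\label{eq:ent}
\int_I\xi\,\cD_S(w(t);\varphi)\dt+\int_{\Omega\times I}\xi\varphi A_S(w)\Phi^*(z)\dnu\\
\le\int_{\Omega\times I}\bigl(\xi'\varphi S(w)+\xi S'(w)F(\varphi)\bigr)\dnu
\end{multline}
for every entropy $S$ and all nonnegative Lipschitz functions $\varphi(x)$ and $\xi(t)$ with compact supports in $\Omega$ and $I$.

Let $I=(t_0,T)$. We call $w$ a solution in $\Omega\times[t_0,T)$ with the bounded initial value $w(t_0)\ge0$ if $w^mz\in L^1_{\rm loc}(\Omega\times[t_0,T))$ and \eqref{eq:ent} holds for $\xi$ with compact support in $[t_0,T)$, after $\xi(t_0)\int\varphi S(w(t_0))\dmu$ is added to its right-hand side.
\end{definition}

\begin{remark}
The following comments are not used in the proofs. On a manifold, $F(\varphi)$ is the scalar product of the flux with $\nabla\varphi$, and $S(s)=\pm s$ gives the conservation law $\partial_tw+\div F=0$. For smooth positive $w$, inequality \eqref{eq:ent} then says that
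\[
-F\cdot\nabla\log w\ge w^m\bigl(\Phi(|\nabla\log w|)+\Phi^*(z)\bigr).
\]
This is the case of equality in Young's inequality, and it identifies $F$ as the flux in \eqref{eq:pde}. For linear growth in $\R^n$, \eqref{eq:ent} is the entropy inequality of \cite{ACM,ACMM,GMP}. There $S'$ is built from truncations, and our entropies are reached by summation and approximation.
\end{remark}

\begin{definition}\label{def:PHI}
The \emph{intrinsic parabolic Harnack inequality} holds if there are $c_1>0$ and $c_2\ge1$ such that every solution $w$ in any $\Omega\times I$ has the following property at almost every point $(x_0,t_0)$ where it is positive. If $\theta=c_1w(x_0,t_0)^{1-m}$, $r>0$ and
\[
B(x_0,4r)\times(t_0-\theta\Psi(4r),t_0+\theta\Psi(4r))\subset\Omega\times I,
\]
then
\[
w(x_0,t_0)\le c_2\essinf_{Q^+}w,\qquad Q^+=B(x_0,r)\times\bigl(t_0+\tfrac12\theta\Psi(r),\,t_0+\theta\Psi(r)\bigr).
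\]
\end{definition}

For $\Phi(s)=s^p$ these are the cylinders of \cite{El}.

We record three immediate properties of Definition~\ref{def:sol}. If $w$ is a solution and $k>0$, then $kw(x,k^{m-1}t)$ is a solution. If $w$ is a solution in $\Omega\times[0,T)$ with $w(0)=0$, then extending $w$, $z$ and $F$ by zero gives a solution in $\Omega\times(-\infty,T)$. Finally, call a time \emph{regular} if it is the initial time or a Lebesgue point of $t\mapsto w(t)\in L^1_{\rm loc}(\Omega)$. Almost every time is regular, and from any regular time $t$ onwards $w$ is a solution with initial value $w(t)$.

\subsection{Energy estimate}
A \emph{cutoff of width $\rho$} is a $1/\rho$-Lipschitz function $\eta:X\to[0,1]$ with compact support in $\Omega$. We write $\Sigma_\eta=\{\eta>0,\ \lip\eta>0\}$.

\begin{lemma}\label{lem:energy}
Let $S$ be an entropy such that $|S'(s)|\le\omega(s)sS''(s)$ for $s>0$, where $\omega\ge1$ is continuous. Put $H=A_S\omega^\ell$ and $H(0)=0$. If $w$ is a solution, $\eta$ is a cutoff of width $\rho$ and $t_1<t_2$ are regular times, then
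\begin{multline*}
\int\eta^\ell S(w(t_2))\dmu+\int_{t_1}^{t_2}\cD_S(w(t);\eta^\ell)\dt\\
\le\int\eta^\ell S(w(t_1))\dmu+\frac{\ell^\ell}{\Psi(\rho)}\int_{t_1}^{t_2}\int_{\Sigma_\eta}H(w)\dmu\dt.
\end{multline*}
\end{lemma}

\begin{proof}
Take $\varphi=\eta^\ell$ in \eqref{eq:ent}, and let $\xi$ increase to $\chi_{(t_1,t_2)}$ through piecewise linear functions. The right-hand side stays bounded, so the term containing $\Phi^*$ is finite. By \eqref{eq:flux}, $F(\eta^\ell)$ vanishes outside $\Sigma_\eta$ and where $w=0$. Elsewhere Young's inequality and \eqref{eq:Phi} give
\[
|S'(w)F(\eta^\ell)|\le\eta^\ell A_S(w)\,z\,\frac{\ell\omega(w)}{\eta\rho}\le\eta^\ell A_S(w)\Phi^*(z)+\ell^\ell H(w)\Phi(1/\rho).
\]
The terms containing $\Phi^*$ cancel.
\end{proof}

\subsection{Logarithmic estimate}
For $L\ge2$ let $\Lambda=2L^{1/\ell}$ and
\[
\sigma_L(s)=\int_s^\infty(1+v^{1/\ell})^{-m\ell}\bigl(1-v^{1/\ell}/\Lambda\bigr)_+^2\,dv.
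\]
This function is nonincreasing and $1$-Lipschitz, and it vanishes for $s\ge2^\ell L$. With $c_0=2^{-m\ell-3}$ we have $\sigma_L(0)\ge c_0$. If $m=1$, then also $\sigma_L(0)\ge c_0\log L$.

\begin{lemma}\label{lem:log}
Let $w$, $\eta$, $t_1$ and $t_2$ be as in Lemma~\ref{lem:energy}, and let $C_0=(m+1)\ell^\ell$. For all $\lambda>0$ and $L\ge2$,
\begin{multline*}
\int\eta^\ell\sigma_L\Bigl(\frac{w(t_2)}\lambda\Bigr)\dmu+c_0\lambda^{m-1}\int_{t_1}^{t_2}\cE\bigl([w(t)]_\lambda^{L\lambda};\eta^\ell\bigr)\dt\\
\le\int\eta^\ell\sigma_L\Bigl(\frac{w(t_1)}\lambda\Bigr)\dmu+C_0\lambda^{m-1}\frac{t_2-t_1}{\Psi(\rho)}\mu(\Sigma_\eta).
\end{multline*}
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. With $y=s^{1/\ell}$ and $h=(1-y/\Lambda)_+$ we compute
\[
s\sigma_L''(s)=(1+y)^{-m\ell}\Bigl(\frac{my}{1+y}h^2+\frac{2y}{\ell\Lambda}h\Bigr).
\]
Thus $\sigma_L$ is an entropy, and $\omega=(1+y)/y$ is admissible in Lemma~\ref{lem:energy}. The bracket is at most $m+1$ and $s^m=y^{m\ell}$, so
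\[
H\le(m+1)\Bigl(\frac y{1+y}\Bigr)^{(m-1)\ell}\le m+1.
\]
For $1\le s\le L$ we have $y\ge1$ and $h\ge1/2$, whence $A_{\sigma_L}(s)\ge c_0$. The claim now follows from Lemma~\ref{lem:energy}.
\end{proof}

\section{Doubling and Poincar\'e imply the Harnack inequality}\label{sec:harnack}

\subsection{Propagation and expansion of positivity in measure}
This subsection makes no global assumption on $\mu$, and we shall use it again in Section~\ref{sec:conv}.

\begin{lemma}\label{lem:prop}
For every $0<\varepsilon<1$ there is a continuous nonincreasing function $\kappa_\varepsilon:[0,\infty)\to(0,1]$, depending only on $\varepsilon$, $m$ and $\ell$, such that
\begin{equation}\label{eq:kappa}
\inf_{s\ge0}\,(1+s)\kappa_\varepsilon(s)^{m-1}>0
\end{equation}
and the following holds. Let $w$ be a solution in $\Omega\times[0,T)$, let $\eta$ be a cutoff of width $\rho$, and let $k,V>0$ with $V\ge\mu(\{\eta>0\})$. Then, for every regular time $t$,
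\[
\int_{\{w(t)<\kappa_\varepsilon(s)k\}}\eta^\ell\dmu\le\int_{\{w(0)<k\}}\eta^\ell\dmu+\varepsilon V\qquad\text{if }s\ge\frac{k^{m-1}t}{\Psi(\rho)}\,\frac{\mu(\Sigma_\eta)}V.
\]
\end{lemma}

\begin{proof}
We may take $k=1$. Let $\lambda\le2^{-\ell}/L$ and $\kappa=\varepsilon c_0\lambda/2$. Then $\sigma_L(w(0)/\lambda)\le\sigma_L(0)\chi_{\{w(0)<1\}}$, while $\sigma_L(w(t)/\lambda)\ge(1-\varepsilon/2)\sigma_L(0)$ on $\{w(t)<\kappa\}$. Lemma~\ref{lem:log} yields
\[
\Bigl(1-\frac\varepsilon2\Bigr)\int_{\{w(t)<\kappa\}}\eta^\ell\dmu\le\int_{\{w(0)<1\}}\eta^\ell\dmu+\frac{C_0\lambda^{m-1}s}{\sigma_L(0)}V.
\]
It suffices to make the last fraction at most $\varepsilon/2$. If $m>1$, take $L=2$ and $\lambda=c^{-1}(1+s)^{-1/(m-1)}$. If $m=1$, take $L=2e^{cs}$ and $\lambda=2^{-\ell}/L$. In both cases a large $c=c(\varepsilon,m,\ell)$ works, and \eqref{eq:kappa} holds.
\end{proof}

\begin{proposition}\label{prop:meas}
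Let $D,\tau\ge1$ and $0<\gamma<1$. There are $N\ge1$ and a continuous nonincreasing function $\kappa:[0,\infty)\to(0,1]$, depending only on $D$, $\tau$, $\gamma$, $m$ and $\ell$, with the following property. Let $B=B(x_0,r)$, and assume that the $\Phi$-Poincar\'e inequality holds on $2B$ with constants $D$ and $\tau$. Let $w$ be a solution in $4\tau B\times[0,T)$, let $k>0$, and assume that
\[
\mu(4\tau B)\le D\,\mu(\{w(0)\ge k\}\cap B).
\]
Then, for every regular time $t=sk^{1-m}\Psi(r)$ with $s>N$,
\[
\mu(\{w(t)<\kappa(s)k\}\cap B)\le\gamma\mu(B).
\]
\end{proposition}

\begin{proof}
Take $k=1$, measure time in units of $\Psi(r)$, and put $V=\mu(4\tau B)\le D\mu(B)$. Let $\eta_1$ and $\eta_2$ be cutoffs of width $r$ with $\chi_B\le\eta_1\le\chi_{2B}$ and $\chi_{2\tau B}\le\eta_2\le\chi_{3\tau B}$. Let $\varepsilon=1/(2D)$. Passing to complements in Lemma~\ref{lem:prop}, applied with $\eta_1$, we get
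\begin{equation}\label{eq:stay}
\mu(\{w(t)\ge\kappa_\varepsilon(t)\}\cap2B)\ge V/(2D)
\end{equation}
for all regular $t$.

We shall choose first $L\ge2$ and then $n\in\mathbb N$. Set $N=2^{n+2}$; we may assume that $T>N$. For $0\le i\le n$ pick regular times $t_i\in(2^i,2^i+\frac12)$, and put
\[
\lambda_i=\frac{\kappa_\varepsilon(2^{i+2})}L,\qquad f_i(t)=[w(t)]_{\lambda_i}^{L\lambda_i},\qquad y_i=\int\eta_2^\ell\,\sigma_L\Bigl(\frac{w(t_i)}{\lambda_i}\Bigr)\dmu.
\]
Since $\lambda_{i+1}\le\lambda_i$, Lemma~\ref{lem:log} gives
\[
y_{i+1}\le y_i+\lambda_i^{m-1}\int_{t_i}^{t_{i+1}}\bigl(C_0V-c_0\Psi(r)\cE(f_i(t);2\tau B)\bigr)\dt.
\]
By \eqref{eq:kappa}, $\lambda_i^{m-1}(t_{i+1}-t_i)\ge L^{1-m}/c$. If all the integrands were at most $-V$ almost everywhere, we would have $0\le y_n\le\sigma_L(0)V-nL^{1-m}V/c$. This is false when $n$ is large in terms of $L$. Hence there are $i<n$ and a regular time $t_*\in(t_i,t_{i+1})$ such that $f=f_i(t_*)$ satisfies $c_0\Psi(r)\cE(f;2\tau B)\le(C_0+1)V$. The Poincar\'e inequality gives
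\[
\fint_{2B}|f-f_{2B}|\dmu\le C_1,
\]
where $C_1$ does not depend on $L$.

By \eqref{eq:stay}, $f=\log(L\lambda_i)$ on at least the fraction $1/(2D)$ of $2B$, so $f_{2B}\ge\log(L\lambda_i)-2DC_1$. On $\{w(t_*)<\lambda_i\}$ we have $f=\log\lambda_i$. Therefore
\[
\mu(\{w(t_*)<\lambda_i\}\cap2B)\le\frac{C_1V}{\log L-2DC_1}\le\frac\gamma2\mu(B)
\]
for a sufficiently large $L$. Finally, apply Lemma~\ref{lem:prop} from the time $t_*$, with $\eta_1$, the level $\lambda_n\le\lambda_i$ and the parameter $\varepsilon'=\gamma/(2D)$. This proves the claim with $\kappa=\lambda_n\kappa_{\varepsilon'}$.
\end{proof}

\subsection{A De Giorgi lemma}
In the rest of this section $\mu$ is doubling and the $\Phi$-Poincar\'e inequality holds. By the \emph{data} we mean $m$, $\ell$, $c_\mu$, $c_P$ and $\tau$. The next lemma needs information on a single time slice only.

\begin{lemma}\label{lem:DG}
Let $M\ge3$. There are $0<\delta<3^{-m}$ and $0<\gamma<1$, depending on the data and $M$, with the following property. Let $B=B(x_0,r)$, let $w$ be a solution in $3B\times[0,T)$, and let $k>0$. Put $h=\delta k^{1-m}\Psi(r)$ and $Z=B\times(h/2,\min\{h,T\})$.
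\begin{itemize}
\item[(i)] If $\mu(\{w(0)<k\}\cap2B)\le\gamma\mu(2B)$, then $w\ge k/e$ almost everywhere in $Z$.
\item[(ii)] If $\mu(\{w(0)>k\}\cap2B)\le\gamma\mu(2B)$ and $w,w(0)\le Mk$, then $w\le ek$ almost everywhere in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $k=1$ and measure time in units of $\Psi(r)$. The lower signs refer to (i) and the upper signs to (ii). Let $V=\mu(2B)$ and
\[
k_n=e^{\pm(1-2^{-n})},\quad B_n=(1+2^{-n})B,\quad y_n(t)=\mu(\{\pm(w(t)-k_n)>0\}\cap B_n)/V.
\]
Let $B_n'$ be the concentric ball halfway between $B_{n+1}$ and $B_n$, and let $\eta$ be a cutoff of width $2^{-n-2}r$ with $\chi_{B_n'}\le\eta\le\chi_{B_n}$. Define an entropy by $S(k_n)=0$ and
\[
S'(s)=\pm\bigl((s/k_n)^{1/\ell}-1\bigr)_\pm^2.
\]
In Lemma~\ref{lem:energy} we may take $\omega(s)=\ell\max\{1,(k_n/s)^{1/\ell}\}$. Since $m\ge1$, both $S(w)$ and $H(w)$ are then at most $c\chi_{\{\pm(w-k_n)>0\}}$. Moreover, $S(s)\ge8^{-n}/c$ if $\pm(s-k_{n+1})>0$, and $A_S\ge2^{-n}/c$ between $\sqrt{k_nk_{n+1}}$ and $k_{n+1}$. Let $f_n$ be the logarithm of $w$ truncated at these two levels. For regular times $s<t$, Lemma~\ref{lem:energy} gives
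\[
8^{-n}y_{n+1}(t)+2^{-n}\frac{\Psi(r)}V\int_s^t\cE(f_n;B_n')\le cy_n(s)+c2^{\ell n}\int_s^ty_n.
\]
We apply Lemma~\ref{lem:FK} at each time to $\pm2^{n+2}(f_n-\log\sqrt{k_nk_{n+1}})$ and conclude that
\begin{equation}\label{eq:DG}
y_{n+1}(t)+\int_s^ty_{n+1}^{1-\vartheta}\le b^{n+1}\Bigl(y_n(s)+\int_s^ty_n\Bigr),
\end{equation}
where $b>1$ depends on the data and $M$.

Let $\delta=2^{-N}$ and $T'=\min\{\delta,T\}$; we may assume that $T'>\delta/2$. Put $s_n=\frac\delta2(1-2^{N-n})_+$ and $Y_n=\int_{s_n}^{T'}y_n$. For $n<N$ use \eqref{eq:DG} with $s=0$, where $y_n(0)\le\gamma$. For $n\ge N$ we have $s_{n+1}-s_n=2^{-n-2}$, and we use a regular time $s\in(s_n,s_{n+1})$ with $y_n(s)\le2^{n+2}Y_n$. After replacing $b$ by $8b$, we obtain in both cases
\[
Y_{n+1}\le\Bigl(\esssup_{(s_{n+1},T')}y_{n+1}\Bigr)^\vartheta\int_{s_{n+1}}^{T'}y_{n+1}^{1-\vartheta}\le\bigl(b^{n+1}(Y_n+\gamma\chi_{\{n<N\}})\bigr)^{1+\vartheta}.
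\]
Here $b$ is independent of $N$. Let $a=b^{(1+\vartheta)/\vartheta}$. Choose $N$ so large that $(2b)^{1+\vartheta}\delta^\vartheta\le1/a$ and $\delta<3^{-m}$, and set $\gamma=\delta a^{-N}$. We have $Y_0\le\delta$, and $Y_n\le\delta a^{-n}$ implies
\[
Y_{n+1}\le(2b\delta)^{1+\vartheta}a^{-n}\le\delta a^{-n-1}.
\]
Thus $Y_n\to0$, which proves both assertions.
\end{proof}

\subsection{Expansion of positivity}

\begin{proposition}\label{prop:exp}
Let $0<\alpha\le1$. There are $N\ge1$ and a nonincreasing function $\lambda:(N,\infty)\to(0,1)$, depending on the data and $\alpha$, with the following property. Let $B=B(x_0,r)$, $k>0$, $\theta=k^{1-m}\Psi(r)$ and $s>N$. If $w$ is a solution in $16\tau B\times[0,s\theta)$ and
\[
\mu(\{w(0)\ge k\}\cap B)\ge\alpha\mu(B),
\]
then $w\ge\lambda(s)k$ almost everywhere in $2B\times(N\theta,s\theta)$.
\end{proposition}

\begin{proof}
Take $k=1$ and measure time in units of $\Psi(r)$. Let $\delta$ and $\gamma$ be given by Lemma~\ref{lem:DG} with $M=3$. Proposition~\ref{prop:meas}, applied to $4B$, gives $N_1$ and $\kappa$ such that
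\[
\mu(\{w(t)<\kappa(t)\}\cap4B)\le\gamma\mu(4B)
\]
for all regular $t\in(N_1,s)$. Put $h(t)=\delta\kappa(t)^{1-m}\Psi(2r)/\Psi(r)$. By Lemma~\ref{lem:DG}, $w\ge\kappa(s)/e$ almost everywhere in $2B\times J_t$, where $J_t=(t+h(t)/2,t+h(t))\cap(0,s)$.

Let $N=N_1+2^\ell\kappa(N_1)^{1-m}$. Since $h$ is continuous, every $t'\in(N,s)$ equals $t+\frac34h(t)$ for some $t\in(N_1,t')$. It therefore lies in $J_{\tilde t}$ for a regular time $\tilde t$ near $t$. So these open intervals cover $(N,s)$, and we may take $\lambda=\kappa/e$.
\end{proof}

\subsection{Parabolic Harnack inequality}

\begin{theorem}\label{thm:harnack}
If $\mu$ is doubling and the $\Phi$-Poincar\'e inequality holds, then the intrinsic parabolic Harnack inequality holds with constants depending only on the data.
\end{theorem}

\begin{proof}
Let $N$ and $\lambda$ be given by Proposition~\ref{prop:exp} with $\alpha=1$, and let $M=1/\lambda(N+1)$. That proposition gives the following step, as long as we stay in the domain of $w$.
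\begin{itemize}
\item[($*$)] If $w(s)\ge k$ in $B(y,\rho')$ at a regular time $s$, then $w(s')\ge k/M$ in $B(y,2\rho')$ at a regular time $s'$ with $0<s'-s<(N+1)k^{1-m}\Psi(\rho')$.
\end{itemize}

Let $w^*(x,t)$ be the limit of the essential suprema of $w$ over shrinking neighbourhoods of $(x,t)$. Then $w\le w^*$ almost everywhere. Fix a point with $0<w(x_0,t_0)\le w^*(x_0,t_0)$, and normalize so that $w(x_0,t_0)=1$ and $t_0=0$. Let $r$ be as in Definition~\ref{def:PHI}, with $c_1$ to be chosen. Put $\rho=r/(16\tau)$ and $\rho_j=2^{-j}\rho$.

Given $(x_j,t_j)$, let
\[
Z_j=B(x_j,3\rho_j)\times(t_j-\Psi(\rho_j),t_j+\Psi(\rho_j)),
\]
and choose, if possible, $(x_{j+1},t_{j+1})\in Z_j$ with $w^*(x_{j+1},t_{j+1})\ge M^{j+1}$. All these cylinders lie in $B(x_0,6\rho)\times(-2\Psi(\rho),2\Psi(\rho))$. Since $w$ is bounded, the process stops at some $n\ge0$. Then $w^*(x_n,t_n)\ge M^n$, and $w\le M^{n+1}$ almost everywhere in $Z_n$.

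We use Lemma~\ref{lem:DG}(ii) on $B(x_n,\rho_n)$, with $k=M^n/3$ and with $3M$ in place of $M$. Here $h=\delta k^{1-m}\Psi(\rho_n)<\Psi(\rho_n)$. Start from a regular time $s\in(t_n-h,t_n-h/2)$. The conclusion of the lemma would give $w^*(x_n,t_n)\le ek<M^n$, which is false. Hence
\[
\mu(\{w(s)>k\}\cap B(x_n,2\rho_n))>\gamma V(x_n,2\rho_n).
\]
By Proposition~\ref{prop:exp} with $\alpha=\gamma$, we have $w\ge\lambda_0M^n$ in $B(x_n,\rho_n)$ at a later regular time not exceeding $c\Psi(\rho)$. Both $\lambda_0\in(0,1)$ and $c$ depend only on the data.

Now apply ($*$) with the radii $\rho_n,\dots,\rho_1$. All levels are at least $\lambda_0$, so this takes a time at most $(N+1)\lambda_0^{1-m}\Psi(\rho)$, and it gives $w\ge\lambda_0$ in $B(x_n,\rho)$. Let $y\in B(x_0,r)$. A geodesic from $x_n$ to $y$ stays in $B(x_0,2r)$. We move along it in steps of length at most $\rho$ and apply ($*$) each time. The number of steps is bounded in terms of $\tau$. We arrive at a regular time $s_y$ such that
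\[
|s_y|\le c_3\Psi(r)\quad\text{and}\quad w(s_y)\ge\lambda_1\text{ in }B(y,\rho),
\]
where $c_3\ge2$ and $\lambda_1\in(0,1)$ depend only on the data.

Choose $c_1=2(c_3+N\lambda_1^{1-m})$. Then all the cylinders used above lie in the domain of $w$. A last application of Proposition~\ref{prop:exp}, from the time $s_y$, gives
\[
w\ge\lambda_1\,\lambda\bigl((c_1+c_3)(16\tau)^\ell\bigr)
\]
almost everywhere in $B(y,2\rho)\times(\frac12c_1\Psi(r),c_1\Psi(r))$. As $y\in B(x_0,r)$ was arbitrary, the theorem follows.
\end{proof}

\section{Existence for a Cauchy--Neumann problem}\label{sec:exist}

As in \cite{El,EK}, a compactness property is needed for existence and nowhere else.

\begin{definition}\label{def:RK}
The \emph{Rellich--Kondrachov property} holds if, for every ball $U$, each uniformly bounded sequence of Lipschitz functions $f_n$ with $\sup_n\int_U\Phi(\lip f_n)\dmu<\infty$ has a subsequence that converges in $L^1(U)$.
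\end{definition}

On a manifold this follows from the compactness of $W^{1,1}_{\rm loc}\hookrightarrow L^1_{\rm loc}$. It also follows from doubling and \eqref{eq:PI}. Indeed, for $\lambda\ge1$ and a ball $B$ of radius $\rho$ we then have
\[
\int_B|f-f_B|\dmu\le\frac{c_P}\lambda\mu(B)+c_P\lambda^{\ell-1}\Psi(\rho)\int_{\tau B}\Phi(\lip f)\dmu.
\]
Sum this over a cover, with bounded overlap, of a compact subset of $U$. Letting $\rho\to0$ and then $\lambda\to\infty$ shows that the sequence is totally bounded.

\begin{theorem}\label{thm:exist}
Assume the Rellich--Kondrachov property. Let $U$ be a ball and let $w_0:U\to[0,1]$ be measurable. There is a solution $0\le w\le1$ in $U\times[0,\infty)$ with initial value $w_0$ such that, for almost every $t>0$, we have $\int_Uw(t)\dmu=\int_Uw_0\dmu$ and
\begin{equation}\label{eq:transport}
\int_Uw(t)f\dmu\le\int_Uw_0f\dmu+\mu(U)+t\int_U\Phi(\lip f)\dmu
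\end{equation}
for every Lipschitz function $f$.
\end{theorem}

\begin{proof}
\emph{Step 1: discretization.} Let $\varepsilon\in(0,\frac12)$ run through a sequence tending to $0$. Cover $\overline U$ by finitely many balls of radius less than $\varepsilon^2/2$ whose boundaries have measure zero. From them we obtain finitely many disjoint nonempty open sets $P_i\subset U$, of diameter at most $\varepsilon^2$, that cover $U$ up to a null set. Let $\mu_i=\mu(P_i)>0$ and $x_i\in P_i$. Write $j\sim i$ if $d(x_i,x_j)\le\varepsilon+2\varepsilon^2$. We identify a vector $(f_i)$ with the function equal to $f_i$ on $P_i$, and set
\[
(\nabla_\varepsilon f)_i=\frac1\varepsilon\Bigl(f_i-\min_{j\sim i}f_j\Bigr).
\]
We regularize $f$ through the distances to its sublevel sets, a device from the theory of Minkowski content (compare \cite{ADG}):
\[
\tilde f(x)=\max f-\int_{\min f}^{\max f}\Bigl(1-\frac{\dist(x,\{f\le s\})}\varepsilon\Bigr)_+\,ds.
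\]
This function is Lipschitz on $X$. For $x\in P_i$ the integrand is $1$ if $s\ge f_i$, and it is $0$ if $s<\min_{j\sim i}f_j$. Since $P_i$ is open, it follows that
\begin{equation}\label{eq:reg}
\lip\tilde f\le\nabla_\varepsilon f\quad\text{and}\quad|\tilde f-f|\le\varepsilon\nabla_\varepsilon f\quad\text{almost everywhere in }U.
\end{equation}

In our scheme mass moves in the directions of nearly steepest descent. For a positive vector $(w_i)$ put
\[
G_i=(\nabla_\varepsilon\log w)_i,\qquad z_i=\frac{\Phi(G_i)-\Phi((G_i-\varepsilon)_+)}\varepsilon.
\]
If $G_i>0$, let $(\pi_{ij})_{j\sim i}$ be the probability vector proportional to
\[
\bigl(\log w_i-\log w_j-(1-\varepsilon)\varepsilon G_i\bigr)_+.
\]
In all other cases let $\pi_{ij}=0$. The rates $J_{ij}=\mu_iw_i^mz_i\pi_{ij}/\varepsilon$ depend continuously on $w$, because $z_i\to0$ as $G_i\to0$. By Peano's theorem, the system
\[
\mu_iw_i'=\sum_j(J_{ji}-J_{ij}),\qquad w_i(0)=\varepsilon+(1-\varepsilon)\fint_{P_i}w_0\dmu,
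\]
has a local solution $w_\varepsilon$. We denote the associated functions by $G_\varepsilon$ and $z_\varepsilon$. Note that $w_\varepsilon(0)\to w_0$ in $L^1(U)$. With $\varphi_i=\varphi(x_i)$ we have, for $S\in C^1((0,\infty))$,
\begin{equation}\label{eq:disc}
\frac d{dt}\sum_i\mu_i\varphi_iS(w_i)=\sum_{i,j}J_{ij}\bigl(\varphi_jS'(w_j)-\varphi_iS'(w_i)\bigr).
\end{equation}

Take $\varphi=1$, and note that $J_{ij}>0$ only if $w_j<w_i$. The choice $S=\dist(\cdot,[\varepsilon,1])^2$ shows that $\varepsilon\le w_\varepsilon\le1$, so the solution extends to all $t>0$. The choice $S(s)=s$ gives conservation of mass. The choice $S(s)=s\log s$ gives
\begin{equation}\label{eq:diss}
\int_0^\infty\int_Uw_\varepsilon^mz_\varepsilon G_\varepsilon\dmu\dt\le\frac{\mu(U)}{e(1-\varepsilon)}\le\mu(U).
\end{equation}
The number $z_i$ is a subgradient of $s\mapsto\Phi(s_+)$ at some point of $[G_i-\varepsilon,G_i]$. Using this, and then \eqref{eq:Phi} where $G_\varepsilon\ge\sqrt\varepsilon$, we obtain
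\begin{equation}\label{eq:young}
z_\varepsilon G_\varepsilon\ge\Phi^*(z_\varepsilon)+\Phi((G_\varepsilon-\varepsilon)_+)\ge\Phi^*(z_\varepsilon)+(1-\sqrt\varepsilon)^\ell\Phi(G_\varepsilon)-\Phi(\sqrt\varepsilon).
\end{equation}

Let $v_\varepsilon=w_\varepsilon^mz_\varepsilon$. By \eqref{eq:diss}, \eqref{eq:young} and Young's inequality,
\begin{equation}\label{eq:equi}
\int_Zv_\varepsilon\dnu\le\frac1L\Bigl(\mu(U)+\Phi(L)\int_Zw_\varepsilon^m\dnu\Bigr)
\end{equation}
for all $L>0$ and all measurable $Z\subset U\times(0,\infty)$. Hence $(v_\varepsilon)$ is bounded and equi-integrable in $L^1(U_T)$, where $U_T=U\times(0,T)$. On $P_i$ define
\[
F_\varepsilon(\varphi)=w_i^mz_i\sum_j\pi_{ij}\frac{\varphi_j-\varphi_i}\varepsilon.
\]
Then
\begin{equation}\label{eq:Feps}
|F_\varepsilon(\varphi)(x,t)|\le(1+2\varepsilon)\,v_\varepsilon(x,t)\Lip(\varphi;B(x,3\varepsilon)).
\end{equation}

\emph{Step 2: compactness.} Fix $T>0$ and $0<k<1$, and let $f=[w_\varepsilon]_k^1$. Since $\nabla_\varepsilon f\le G_\varepsilon\chi_{\{w_\varepsilon>k\}}$, estimates \eqref{eq:diss} and \eqref{eq:young} give
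\begin{equation}\label{eq:bv}
\int_{U_T}\bigl(\nabla_\varepsilon f+\Phi(\nabla_\varepsilon f)\bigr)\dnu\le c_{k,T},
\end{equation}
uniformly in $\varepsilon$. Let $\mathcal K$ consist of the functions $e^g$, where $g$ is Lipschitz, $\log k\le g\le0$ and $\int_U\Phi(\lip g)\dmu\le L$. By assumption $\mathcal K$ is precompact in $L^1(U)$. By \eqref{eq:reg}, \eqref{eq:bv} and Chebyshev's inequality in time,
\[
\int_0^T\dist_{L^1}(w_\varepsilon(t),\mathcal K)\dt\le kT\mu(U)+\varepsilon c_{k,T}+\mu(U)c_{k,T}/L.
\]
For a finite Lipschitz partition of unity $(\psi_l)$ on $U$ let
\[
\Pi g=\sum_l\psi_l\int_Ug\psi_l\dmu\Big/\int_U\psi_l\dmu.
\]
These operators are contractions of $L^1(U)$. As the mesh tends to zero, they converge to the identity uniformly on $\mathcal K$. Choosing $k$, $L$ and $\Pi$ in this order, we can therefore make $\limsup_{\varepsilon\to0}\|w_\varepsilon-\Pi w_\varepsilon\|_{L^1(U_T)}$ arbitrarily small.

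For fixed $\Pi$ the sequence $(\Pi w_\varepsilon)$ is precompact in $L^1(U_T)$. Indeed, $\int_Uw_\varepsilon\psi_l\dmu$ differs by $O(\varepsilon^2)$ from $\sum_i\mu_iw_i\psi_l(x_i)$, whose time derivative $\int_UF_\varepsilon(\psi_l)\dmu$ is bounded in $L^1(0,T)$. Hence $(w_\varepsilon)$ is precompact in $L^1(U_T)$.

By \eqref{eq:bv}, the Dunford--Pettis theorem and a diagonal argument, we pass to a subsequence with the following properties. We have $w_\varepsilon\to w$ almost everywhere, and $v_\varepsilon\rightharpoonup v$ in $L^1(U_T)$ for every $T$. Moreover, for almost every $t$,
\begin{equation}\label{eq:slice}
w_\varepsilon(t)\to w(t)\quad\text{and}\quad\varepsilon\nabla_\varepsilon[w_\varepsilon(t)]_k^1\to0\quad\text{in }L^1(U),\text{ for all }0<k<1.
\end{equation}
By \eqref{eq:equi}, $v=0$ on $\{w=0\}$. Put $z=v/w^m$ on $\{w>0\}$ and $z=0$ elsewhere. Fix a free ultrafilter on the subsequence, and let $F(\varphi)$ be the weak limit of $F_\varepsilon(\varphi)$ along it, in each $L^1(U_T)$. This limit exists by \eqref{eq:Feps} and equi-integrability. The map $F$ is linear, and \eqref{eq:Feps} implies \eqref{eq:flux}.

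Suppose that $0\le a_\varepsilon\le c$ and $a_\varepsilon\to a$ in measure on $\{w>0\}\cap U_T$. Then
\begin{equation}\label{eq:lsc}
\int_{U_T}aw^m\Phi^*(z)\dnu\le\liminf_{\varepsilon\to0}\int_{U_T}a_\varepsilon w_\varepsilon^m\Phi^*(z_\varepsilon)\dnu.
\end{equation}
To see this, let $g\ge0$ be bounded and vanish on $\{w=0\}$. The integral on the right is at least $\int a_\varepsilon(gv_\varepsilon-w_\varepsilon^m\Phi(g))\dnu$, which tends to $\int aw^m(gz-\Phi(g))\dnu$. Now take the supremum over $g$.

In particular, $\int_{U_T}w^m\Phi^*(z)\dnu\le\mu(U)$. From \eqref{eq:disc} with $S(s)=s$ we get, at the times in \eqref{eq:slice},
\[
\int_U(w(t)-w_0)f\dmu=\int_{U_t}F(f)\dnu\le\int_{U_t}w^m\bigl(\Phi^*(z)+\Phi(\lip f)\bigr)\dnu.
\]
This proves \eqref{eq:transport}. Conservation of mass also passes to the limit.

\emph{Step 3: the entropy inequality.} Let $S$, $\varphi$ and $\xi$ be as in Definition~\ref{def:sol}, with $\xi$ supported in $[0,T)$. Let $I_i=[\log w_i-\varepsilon G_i,\log w_i]$. Let $\bar A_i$ be the mean value of $s\mapsto A_S(e^s)$ over $I_i$, with $\bar A_i=A_S(w_i)$ if $G_i=0$. Then $\bar A_i\le cw_i^m$. If $\pi_{ij}>0$, the interval $[\log w_j,\log w_i]$ covers all of $I_i$ except for a fraction at most $\varepsilon$. Thus
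\[
G_i(\bar A_i-c\varepsilon w_i^m)\le\frac{w_i^m}\varepsilon\bigl(S'(w_i)-S'(w_j)\bigr)=\frac{w_i^m}\varepsilon\int_{\log w_j}^{\log w_i}e^sS''(e^s)\,ds\le cw_i^mG_i.
\]
Write the bracket in \eqref{eq:disc} as $S'(w_i)(\varphi_j-\varphi_i)-\varphi_j(S'(w_i)-S'(w_j))$, and note that $|\varphi_j-\varphi|\le c\varepsilon$ on $P_i$ if $j\sim i$. We obtain
\[
\frac d{dt}\sum_i\mu_i\varphi_iS(w_i)+\int_U\varphi\bar A_\varepsilon z_\varepsilon G_\varepsilon\dmu\le\int_US'(w_\varepsilon)F_\varepsilon(\varphi)\dmu+c\varepsilon\int_Uv_\varepsilon G_\varepsilon\dmu.
\]
Multiply by $\xi$, integrate in time, and use \eqref{eq:diss} and \eqref{eq:young}. Taking the limit along the ultrafilter gives
\begin{multline}\label{eq:limit}
\liminf_{\varepsilon\to0}\int_{U_T}\xi\varphi\bar A_\varepsilon\bigl(\Phi(G_\varepsilon)+\Phi^*(z_\varepsilon)\bigr)\dnu\\
\le\xi(0)\int_U\varphi S(w_0)\dmu+\int_{U_T}\bigl(\xi'\varphi S(w)+\xi S'(w)F(\varphi)\bigr)\dnu.
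\end{multline}

It remains to bound the two terms on the left from below. On $\{w_\varepsilon>2k\}$ we have $\min\{\varepsilon G_\varepsilon,\log2\}\le\varepsilon\nabla_\varepsilon[w_\varepsilon]_k^1$. By \eqref{eq:bv}, therefore, $\varepsilon G_\varepsilon\to0$ and $\bar A_\varepsilon\to A_S(w)$ in measure on $\{w>0\}\cap U_T$. So \eqref{eq:lsc}, with $a_\varepsilon=\xi\varphi\bar A_\varepsilon/w_\varepsilon^m$, gives the required bound for the term containing $\Phi^*$.

For the other term, fix a time as in \eqref{eq:slice} and levels $0<k_0<\dots<k_n$. Let $f_l=[w_\varepsilon(t)]_{k_{l-1}}^{k_l}$ and $a_l=\min_{[k_{l-1},k_l]}A_S$. The number $\varepsilon(\nabla_\varepsilon f_l)_i$ is the length of $I_i\cap[\log k_{l-1},\log k_l]$. By \eqref{eq:reg} and convexity,
\[
\sum_la_l\Phi(\lip\tilde f_l)\le\sum_la_l\frac{\nabla_\varepsilon f_l}{G_\varepsilon}\Phi(G_\varepsilon)\le\bar A_\varepsilon\Phi(G_\varepsilon),
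\]
where all terms are zero if $G_\varepsilon=0$. Also $\tilde f_l\to[w(t)]_{k_{l-1}}^{k_l}$ in $L^1(U)$, by \eqref{eq:reg} and \eqref{eq:slice}. Since the levels were arbitrary,
\[
\cD_S(w(t);\varphi)\le\liminf_{\varepsilon\to0}\int_U\varphi\bar A_\varepsilon\Phi(G_\varepsilon)\dmu.
\]
Fatou's lemma and \eqref{eq:limit} now give \eqref{eq:ent} with the initial term.
\end{proof}

\section{The Harnack inequality implies Poincar\'e and doubling}\label{sec:conv}

Up to the end of Theorem~\ref{thm:conv} we assume the intrinsic parabolic Harnack inequality and the Rellich--Kondrachov property. Constants may depend on $c_1$, $c_2$, $m$ and $\ell$ without further mention. A \emph{chain} is a finite sequence of balls $B(y_i,\rho_i)$ with $d(y_i,y_{i+1})\le\rho_i$.

\begin{lemma}\label{lem:chain}
Consider a chain of at most $n$ balls $B_i$ with radii in $[\rho_-,\rho_+]$. Let $w\le1$ be a solution in each cylinder $13B_i\times(t_*,\infty)$, where $t_*\ge-\infty$. Let $0<a\le1$ and put
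\[
b=ac_2^{-n},\qquad h=c_1b^{1-m}\Psi(12\rho_+).
\]
Suppose that $t_1\ge t_*+h$ and that $w\ge a$ on a subset of $B_1\times(t_1,t_2)$ of positive measure. Then
\[
\int_{t_1}^{t_2+nh}w(y,t)\dt\ge c_1b\,\Psi(\rho_-)
\]
for almost every $y$ in the last ball of the chain.
\end{lemma}

\begin{proof}
Apply the Harnack inequality with radius $3\rho_1$ at a point of the given subset where it is valid. This gives $w\ge a/c_2$ almost everywhere in $2B_1\times J$, for an interval $J\subset(t_1,t_2+h)$. Since $w\le1$, the length of $J$ is at least $c_1\Psi(3\rho_1)/2\ge c_1\Psi(\rho_-)$. The ball $2B_1$ meets $B_2$ in a set of positive measure, so the step can be repeated. All levels that occur are at least $b$.
\end{proof}

\subsection{The Poincar\'e inequality on a single ball}

\begin{proposition}\label{prop:PI}
Let $B=B(x_0,r)$ satisfy $\mu(4B)\le D\mu(B)$. Then the $\Phi$-Poincar\'e inequality holds on $B$ with $\tau=4$ and $c_P=c_P(D)$.
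\end{proposition}

\begin{proof}
Let $\delta=1/\lceil4D\rceil$. Among the annuli of width $\delta r$ between $2B$ and $3B$ there is one, say $U\setminus U'$ with $U=B(x_0,R)$ and $U'=B(x_0,R-\delta r)$, of measure at most $\mu(B)/4$.

Let $f$ be Lipschitz, and assume that $0$ is a median of $f$ on $B$. Let $w$ be the solution from Theorem~\ref{thm:exist} in $U$ with initial value $\chi_{B\cap\{f\le0\}}$. Its mass is at least $\mu(B)/2$ and $w\le1$. Hence $\int_{U'}w(t)\dmu\ge\mu(B)/4$ for almost every $t$. At those times $w(t)\ge a=1/(4D)$ on a subset of $U'$ of positive measure.

Put $\rho=\delta r/13$ and $n=\lceil52/\delta\rceil+3$, and let $h$ be as in Lemma~\ref{lem:chain} with $\rho_\pm=\rho$. There is $y_1\in U'$ such that $w\ge a$ on a subset of $B(y_1,\rho)\times(h,2h)$ of positive measure. Along geodesics through $x_0$ we can join $y_1$ to any point of $B$ by a chain of at most $n$ balls of radius $\rho$ centred in $U'$. Their $13$-fold dilates lie in $U$. With $T=(n+2)h\le c\Psi(r)$, Lemma~\ref{lem:chain} gives
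\[
\frac1T\int_0^Tw(y,t)\dt\ge\frac1c\quad\text{for almost every }y\in B.
\]
Now average \eqref{eq:transport}, applied to $f_+$, over $(0,T)$. Since $w_0f_+=0$, we get
\[
\int_Bf_+\dmu\le c\Bigl(\mu(4B)+\Psi(r)\int_{4B}\Phi(\lip f)\dmu\Bigr).
\]
The same bound holds for $-f$, and \eqref{eq:PI} follows.
\end{proof}

\subsection{Volume growth}
Let $K=800$. It is essential that the exponent in the next proposition does not depend on $D$.

\begin{proposition}\label{prop:growth}
Let $\beta=40m\log c_2+\ell+1$. If $V(x_0,Kr)\le DV(x_0,r)$, then
\[
V(x_0,R)\le c(D)\,(R/r)^\beta\,V(x_0,r)\qquad\text{for all }R\ge Kr.
\]
\end{proposition}

\begin{proof}
Write $B=B(x_0,r)$, $V=\mu(B)$, $W=41B\setminus40B$ and $U=B(x_0,2R)$. In this proof constants may depend on $D$, but not on $R$. By Proposition~\ref{prop:PI}, the $\Phi$-Poincar\'e inequality holds on $100B$ with $\tau=4$. Thus Proposition~\ref{prop:meas} is available for the ball $50B$.

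\emph{Step 1: the first solution.} Let $w_1$ be the solution from Theorem~\ref{thm:exist} in $U$ with initial value $\chi_B$. For $N\ge1$ let $E_N$ be the set of all $y\in W$ such that $w_1(y,t)\ge1/N$ for a set of times $t\in(0,N\Psi(r))$ of positive measure. We claim that there are constants $N$ and $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:alt}
\mu(W\setminus E_N)=0\qquad\text{or}\qquad\mu(E_N)\ge\varepsilon V.
\end{equation}

Let $a_0=\kappa_{1/(2D)}(1)$, in the notation of Lemma~\ref{lem:prop}, and let
\[
h_0=c_1(a_0/c_2)^{1-m}\Psi(492r)\le c\Psi(r).
\]
Choose the constant $\varepsilon$ so small that $2h_0\le\Psi(r)/(2\varepsilon)$.

Suppose first that $\mu(W)\le2\varepsilon V$. Take a cutoff $\eta$ of width $r$ with $\chi_{40B}\le\eta\le\chi_{41B}$, so that $\Sigma_\eta\subset W$. Apply Lemma~\ref{lem:prop} with $k=s=1$, the parameter $1/(2D)$ and the volume $DV$. It gives
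\[
\mu(\{w_1(t)\ge a_0\}\cap41B)\ge V/2\quad\text{for almost every }t<2h_0.
\]
By Lemma~\ref{lem:chain}, for the chain consisting of $41B$ alone, $\int_{h_0}^{3h_0}w_1(y,t)\dt\ge\Psi(r)/c$ for almost every $y\in41B$. So the first alternative holds for a large constant $N$.

Suppose next that $\mu(W)>2\varepsilon V$. Apply Proposition~\ref{prop:meas} to $50B$ with $\gamma=\varepsilon/D$. For a large constant $N$, we get $\mu(\{w_1(t)<1/N\}\cap50B)\le\varepsilon V$ for almost every $t$ in a subinterval of $(0,N\Psi(r))$. By Fubini's theorem $\mu(W\setminus E_N)\le\varepsilon V$, and the second alternative holds.

\emph{Step 2: the second solution.} Let $E=E_N$, and let $w_2$ be the solution from Theorem~\ref{thm:exist} in $U$ with initial value $\chi_E$. Suppose that $\mu(E)\ge\varepsilon V$. Then Proposition~\ref{prop:meas} applies to $w_2$ on $50B$, and we take $\gamma=1/(2D)$. The exceptional set in its conclusion has measure at most $V/2$, so it cannot fill $B$. Hence, for a constant $N'\ge N$,
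\begin{equation}\label{eq:back}
w_2\ge1/N'\text{ on a subset of }B\times(0,N'\Psi(r))\text{ of positive measure}.
\end{equation}

\emph{Step 3: chains.} Extend $w_1$ and $w_2$ by zero to negative times. Each is then a solution for all $t\in\R$ in any open subset of $U$ where its initial value vanishes almost everywhere. Let $50r\le d(x_0,y)<R$, and let $\Gamma$ be a geodesic from $x_0$ to $y$, parametrized by arc length. By the \emph{outward chain from $s_1$} we mean the balls $B(\Gamma(s_i),s_i/39)$, where $s_{i+1}=\min\{\frac{40}{39}s_i,d(x_0,y)\}$, stopped on reaching $y$. Their $13$-fold dilates lie in $U$, at distance at least $2s_1/3$ from $x_0$.

Suppose first that $\mu(E\cap B(\Gamma(s_1),r))>0$ for some $s_1$. Then $s_1>39r$. The dilated balls of the outward chain from $s_1$ do not meet $B$. By the definition of $E$, the first ball satisfies the hypothesis of Lemma~\ref{lem:chain} for $w_1$, with
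\begin{equation}\label{eq:par}
a=1/N',\qquad t_*=-\infty,\qquad(t_1,t_2)=(0,N'\Psi(r)).
\end{equation}

Suppose instead that there is no such $s_1$. Then $\chi_E=0$ almost everywhere in the $r$-neighbourhood of $\Gamma$. Since $\Gamma$ crosses the interior of $W$, the first alternative in \eqref{eq:alt} fails, and so \eqref{eq:back} holds. Form a chain that starts with $B$ and continues with balls of radius $r/13$ centred on $\Gamma$, until it reaches $y$ or $\Gamma(100r)$. In the latter case append the outward chain from $100r$. In each of the dilated balls $\chi_E=0$ almost everywhere. So Lemma~\ref{lem:chain} applies to $w_2$ with the parameters \eqref{eq:par}.

In both cases the chain ends with a ball centred at $y$, has radii in $[r/13,R]$, and has at most $n=\lceil1400+40\log(R/r)\rceil$ balls. Let $b=c_2^{-n}/N'$ and $T=N'\Psi(r)+nc_1b^{1-m}\Psi(12R)$. We conclude that
\[
\int_0^T(w_1+w_2)(y,t)\dt\ge c_1b\,\Psi(r/13)\quad\text{for almost every }y\in B(x_0,R)\setminus50B.
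\]
The mass of $w_1+w_2$ is $V+\mu(E)\le DV$. Integrating in $y$, we obtain
\[
\mu(B(x_0,R)\setminus50B)\le\frac{DVT}{c_1b\,\Psi(r/13)}\le c\,n\,c_2^{mn}\Bigl(\frac Rr\Bigr)^\ell V\le c\Bigl(\frac Rr\Bigr)^\beta V.
\]
Since $\mu(50B)\le DV$, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:conv}
If in addition $X$ has finite Hausdorff dimension, then $\mu$ is doubling and the $\Phi$-Poincar\'e inequality holds, with constants depending only on $c_1$, $c_2$, $m$ and $\ell$.
\end{theorem}

\begin{proof}
Choose $s>0$ such that the Hausdorff measure $\mathcal H^s(X)$ is zero. For each $j$, the set of all $x$ with $V(x,r)\le r^s$ for every $r<1/j$ has measure at most $c\mathcal H^s(X)=0$. A point at which $V(x,Kr)/V(x,r)\to\infty$ as $r\to0$ lies in one of these sets. Hence, for almost every $x$, there is $D_x<\infty$ such that $V(x,Kr)\le D_xV(x,r)$ for arbitrarily small $r$. Fix such an $x$.

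Let $D_0=K^{\beta+1}$, and call $r$ good if $V(x,Kr)\le D_0V(x,r)$. Suppose that $V(x,Kr)\le DV(x,r)$ and that none of $Kr,\dots,K^nr$ is good. Proposition~\ref{prop:growth} gives
\[
K^{n(\beta+1)}V(x,r)\le V(x,K^{n+1}r)\le c(D)K^{(n+1)\beta}V(x,r),
\]
which is impossible for some $n=n(D)$. With $D=D_x$ this shows that there are arbitrarily small good radii. With $D=D_0$ it shows that every good radius $r$ is followed by one in $[Kr,K^{n_0}r]$, where $n_0=n(D_0)$. So for every $R>0$ there is a good $r\in[K^{-n_0}R,R]$, and by Proposition~\ref{prop:growth} again,
\[
V(x,2R)\le V(x,KR)\le c(D_0)K^{(n_0+1)\beta}V(x,R).
\]
This constant does not depend on $D_x$. The points $x$ under consideration are dense, so $\mu$ is doubling. Proposition~\ref{prop:PI} now applies to every ball.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems~\ref{thm:harnack} and~\ref{thm:conv}.
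\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
For every $\Phi$, convexity gives
\begin{equation}\label{eq:jensen}
rs\le1+\Psi(r)\Phi(s),\qquad r>0,\ s\ge0.
\end{equation}
Hence the Rellich--Kondrachov property for $\Phi(s)=s$ implies it for every $\Phi$. Likewise, the $(1,1)$-Poincar\'e inequality implies every $\Phi$-Poincar\'e inequality, with the same constants. By Theorem~\ref{thm:main}, (a) implies (d). It also implies (c), because $\ell=2$ is admissible for all $1<p\le2$. Clearly (d) implies (b), and (b) implies (a) by Theorem~\ref{thm:main}. Finally, (c) gives doubling and \eqref{eq:PI} for $\Phi(s)=s^p$ with constants independent of $p$. Letting $p\to1$ for a fixed Lipschitz function gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rel}]
Here $\frac13\min\{s,s^2\}\le\Phi(s)\le\min\{s,s^2\}$. By Theorem~\ref{thm:main}, we need to show that for doubling $\mu$ the $\Phi$-Poincar\'e inequality is equivalent to the two stated inequalities. It implies them by homogeneity, since $\Psi(r)\Phi(s)\le3rs$ for $r\le1$ and $\Psi(r)\Phi(s)\le3r^2s^2$ for $r\ge1$.

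Conversely, for $r\le1$ inequality \eqref{eq:PI} follows from \eqref{eq:jensen}. Let $B$ have radius $r>1$, and let $f$ be Lipschitz. Cover $X$ by balls $B_i$ of radius $1/10$ with $1/10$-separated centres. Take a measurable partition $P_i\subset B_i$ of $X$, and a $c$-Lipschitz partition of unity $\psi_i$ subordinate to the balls $2B_i$. Put
\[
g=\sum_if_{B_i}\chi_{P_i},\qquad G_i=\fint_{10\tau B_i}\lip f\dmu.
\]
The local $(1,1)$-Poincar\'e inequality gives $|f_{B_i}-f_{B_k}|\le cG_i$ whenever $2B_i$ meets $2B_k$. It also gives
\[
\fint_B|f-g|\dmu\le c\fint_{cB}\lip f\dmu\le c+c\fint_{cB}\Phi(\lip f)\dmu.
\]
For $j\in\mathbb Z$ let $T_j(s)=\min\{(s-j)_+,1\}$ and $h_j=\sum_iT_j(f_{B_i})\psi_i$. We have
\[
|s-s'|-2\le\sum_j|T_j(s)-T_j(s')|^2\le\min\{|s-s'|,|s-s'|^2\}.
\]
By the upper bound and Jensen's inequality, on $P_i$,
\[
\sum_j\bigl((\lip h_j)^2+|h_j-T_j(g)|^2\bigr)\le c\,\Phi(G_i)\le c\fint_{10\tau B_i}\Phi(\lip f)\dmu.
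\]
For a doubling measure, the $(1,2)$-Poincar\'e inequality implies the $(2,2)$-Poincar\'e inequality \cite[Theorem 5.1]{HK}. Apply the latter to each $h_j$, sum over $j$, and use the lower bound above. This gives
\[
\fint_B\fint_B|g(x)-g(y)|\dmu\dmu\le2+cr^2\fint_{cB}\Phi(\lip f)\dmu.
\]
Since $\Psi(r)\ge r^2>1$, inequality \eqref{eq:PI} follows.

On a manifold with Ricci curvature bounded below, the local $(1,1)$-Poincar\'e inequality holds by Buser's theorem \cite{Bu}. The last assertion therefore follows from \cite{Gr,SC}.
\end{proof}

\end{document}
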